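\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assum}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dX}{\partial X}
\DeclareMathOperator{\re}{Re}

\title[Dynamical boundary conditions with arbitrary feedback]{Cosine operator functions and dynamical boundary conditions with arbitrary feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the well-posedness of an abstract wave equation with dynamical boundary conditions is independent of the feedback operator. In every Banach space, well-posedness for all feedbacks of small relative bound is equivalent to one estimate for the unperturbed equation. The decay of its constant for short times characterizes uniform well-posedness for all feedbacks. In Hilbert spaces, well-posedness for all feedbacks is equivalent to the boundedness of the Dirichlet operator along a parabola. We show by examples that these statements are sharp, and apply them to a wave equation on the disc and to a beam equation.
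\end{abstract}

\maketitle

\section{Introduction}

Operator matrices with coupled domain turn boundary value problems with dynamical boundary conditions into abstract Cauchy problems. For equations of second order in time this was carried out by Mugnolo~\cite{Mu06}, who considered
\begin{equation}\tag{AIBVP$_2$}
\left\{
\begin{array}{rcll}
\ddot u(t)&=&Au(t),&t\in\mathbb R,\\
\ddot x(t)&=&Bu(t)+\tilde Bx(t),&t\in\mathbb R,\\
x(t)&=&Lu(t),&t\in\mathbb R,
\end{array}
\right.
\end{equation}
with prescribed initial data. Here $u$ takes values in a Banach space $X$ and $x$ in a Banach space $\dX$. The problem is well-posed if the matrix
\begin{equation}\label{matrix}
\cA_B:=\begin{pmatrix}A&0\\ B&\tilde B\end{pmatrix},\qquad
D(\cA_B):=\left\{\begin{pmatrix}u\\ x\end{pmatrix}\in D(A)\times\dX: Lu=x\right\},
\end{equation}
generates a cosine operator function on $\cX:=X\times\dX$.

Let $A_0$ be the restriction of $A$ to $\ker L$. Let $D_\lambda$ be the Dirichlet operator, which sends $x$ to the solution of $Au=\lambda u$, $Lu=x$. After a shift we may assume that $0\in\rho(A_0)$. Under the assumptions recalled in Section~3, the main result of~\cite{Mu06} reads as follows.

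\begin{prop}[{\cite[Thms.~4.1 and~5.3]{Mu06}}]\label{old}
Let $Y$ be a Banach space with $D(A)\subset Y\hookrightarrow X$.
\begin{enumerate}
\item $\cA_B$ generates a cosine operator function with Kisy\'nski space $Y\times\dX$ if and only if $A_0$ generates one with Kisy\'nski space $Y$.
\item Let $L$ extend boundedly to $Y$, with kernel $V$. Then $\cA_B$ generates a cosine operator function with Kisy\'nski space $\{(u,Lu):u\in Y\}$ if and only if $A_0-D_0B$ generates one with Kisy\'nski space $V$.
\end{enumerate}
\end{prop}

The first criterion does not involve the feedback $B$, but it requires $D(A)$ to lie in the Kisy\'nski space of $A_0$. This fails already for the vibrating string when $L$ is the trace. The second criterion leaves a perturbation problem to be solved for each $B$.

\bigskip
Our aim is to find the exact hypothesis under which $B$ can be removed from the criterion. Let $C$ and $S$ be the cosine and sine operator functions of $A_0$. Let $\kappa(\tau)\in[0,\infty]$ be the best constant in
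\begin{equation}\label{kappaintro}
\Big\|A_0\int_0^tS(t-s)D_0\,\Phi C(s)g\,ds\Big\|\le\kappa(\tau)\|\Phi\|\,\|g\|,
\end{equation}
where $0\le t\le\tau$, $\Phi\in\cL(X,\dX)$ and $g\in D(A_0)$. We prove the following.
\begin{itemize}
\item In every Banach space, $\cA_B$ is a generator for all $B$ of sufficiently small $A_0$-bound if and only if $A_0$ is a generator and $\kappa$ is finite (Theorem~\ref{main}). If $X$ is reflexive and $\dim\dX<\infty$, then this is equivalent to generation for all $B$ (Corollary~\ref{refl}).
\item In every Banach space, $\kappa(0+)=0$ is equivalent to generation for all $B$ together with a short-time bound that is independent of $B$ (Theorem~\ref{main2}).
\item If $X$ is a Hilbert space, then $\cA_B$ is a generator for all $B$ if and only if $A_0$ is a generator and $\|D_{\lambda^2}\|$ is bounded on a line $\re\lambda=\omega$ with $\omega$ large (Theorem~\ref{hilbert}).
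\end{itemize}
We also describe the phase space, and recover Proposition~\ref{old}.(1) as a special case.

One may hope that the last criterion holds in all Banach spaces, or that the smallness in the first statement or the uniformity in the second can be dropped. We disprove all three in Section~6. Thus, in a general Banach space, generation for all $B$ with no estimate attached lies strictly between the conditions $\kappa<\infty$ and $\kappa(0+)=0$. We characterize this intermediate property only in the Hilbert case and in the reflexive case just mentioned.

\bigskip
Several sufficient conditions are known. A condition of Miyadera--Voigt type on $B$ is given in \cite[Cor.~5.5]{Mu06}. To treat all $B$ at once, one can regard $A_0-D_0B$ as a multiplicative perturbation of $A_0$, as in the work of Desch and Schappacher~\cite{DS89} and of Piskar\"ev and Shaw~\cite{PS95}. This leads to the admissibility condition
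\begin{equation}\label{adm}
\Big\|A_0\int_0^tS(t-s)D_0y(s)\,ds\Big\|\le\gamma(t)\sup_{0\le s\le t}\|y(s)\|,\qquad y\in C^1([0,t],\dX),
\end{equation}
with $\gamma(t)$ small for small $t$. For semigroups, Preu\ss ler and Schwenninger~\cite{PS26} have recently shown that the smallness is automatic on reflexive spaces and on spaces of nontrivial type. Admissibility of the boundary input is also a hypothesis of the Staffans--Weiss theorem in the form due to Adler, Bombieri and Engel~\cite{ABE14}, from which Engel and Kramar Fijav\v z~\cite{EK19} obtained cosine operator functions on metric graphs. For analytic semigroups, a decoupling theorem was proved by Binz and Engel~\cite{BE19}.

Estimate~\eqref{kappaintro} tests the boundary input only on the observed free waves $y=\Phi C(\cdot)g$. It is strictly weaker than~\eqref{adm}. Indeed, on $\ell^p$, $1<p<2$, all $\cA_B$ may be generators although \eqref{adm} fails for every finite $\gamma(t)$ (Proposition~\ref{ex1}).

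\bigskip
Since \eqref{kappaintro} bounds only the first term of the Dyson--Phillips series, the usual iteration on continuous functions is not available. Instead we show that $A_0-D_0B$ is similar to a lower order perturbation of $A_0$. The idea of obtaining a similarity from a commutator equation is due to Friedrichs~\cite{Fr65}; see~\cite{BKU18} for its use in generation problems. What makes it work here is that his equation can be solved within the operators of the form $D_0B'$. Converse theorems that draw conclusions from a whole class of perturbations go back to Desch and Schappacher~\cite{DS88} and, for cosine operator functions, to Arendt and Batty~\cite{AB06}. In Hilbert spaces, the passage from a resolvent bound to admissibility is a second order version of a theorem of Weiss~\cite{We91} on invertible semigroups; see also~\cite{PSV24}. The new point there is the necessity of the bound.

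\bigskip
Section~2 collects known facts. Section~3 contains the framework and the main lemmas. Sections~4 and~5 treat Banach and Hilbert state spaces, and Section~6 the counterexamples. In Section~7 we find the optimal boundary space for acoustic-like boundary conditions on the disc, and we show by means of a beam equation that $D_0B$ cannot in general be removed from Proposition~\ref{old}.(2).

\section{General results on cosine operator functions}

All spaces are complex, and ``generator'' means generator of a cosine operator function. We refer to \cite[\S\,3.14]{ABHN} for the following facts.

Let $K$ be a generator on a Banach space $E$, with cosine and sine operator functions $C(t,K)$ and $S(t,K)$. Then $\|C(t,K)\|\le Me^{\omega|t|}$ for some $M$ and some $\omega\ge0$. We denote the infimum of such $\omega$ by $\omega_0(K)$. If $\re\lambda>\omega_0(K)$, then $\lambda^2\in\rho(K)$, and the Laplace transforms of $C(\cdot,K)$ and $S(\cdot,K)$ are $\lambda R(\lambda^2,K)$ and $R(\lambda^2,K)$.

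\begin{lemma}\label{kis}
If $K$ is a generator on $E$, then there is a unique Banach space $F$ with $[D(K)]\hookrightarrow F\hookrightarrow E$ such that $\mathbf K:=\left(\begin{smallmatrix}0&I\\ K&0\end{smallmatrix}\right)$, with domain $D(K)\times F$, generates a strongly continuous group on $F\times E$. This group is
$$e^{t\mathbf K}=\begin{pmatrix}C(t,K)&S(t,K)\\ KS(t,K)&C(t,K)\end{pmatrix},$$
and $\|g\|+\sup_{0\le h\le1}\|KS(h,K)g\|$ is an equivalent norm on $F$.
\end{lemma}

As in~\cite{Mu06}, we call $F$ the \emph{Kisy\'nski space} and $F\times E$ the \emph{phase space}. The next lemma combines \cite[Cor.~3.14.13]{ABHN} and \cite[Lemmas~2.4 and~2.5]{Mu06}.

\begin{lemma}\label{pert}
Let $K$ be a generator on $E$ with Kisy\'nski space $F$. If $P\in\cL(F,E)$ or $P\in\cL([D(K)],F)$, then $K+P$ is a generator with Kisy\'nski space $F$. If $U$ is an isomorphism of $E$, then $UKU^{-1}$ is a generator with Kisy\'nski space $UF$.
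\end{lemma}

Omitting $K$ from the notation, we have
$$C(t\pm s)=C(t)C(s)\pm KS(t)S(s),\qquad S(t\pm s)=S(t)C(s)\pm C(t)S(s).$$
Moreover, $K\int_0^tS(s)g\,ds=C(t)g-g$ for $g\in E$. By Fubini's theorem it follows that
\begin{equation}\label{parts}
K\int_0^tS(t-s)h(s)\,ds=(C(t)-I)h(0)+\int_0^t(C(t-s)-I)h'(s)\,ds
\end{equation}
for all $h\in C^1([0,t],E)$. Integrals of operator-valued functions are understood in the strong sense.

\section{General framework and basic results}

We impose the following throughout.

\begin{assum}\label{ass}\mbox{}
\begin{enumerate}
\item $X$ and $\dX$ are nonzero Banach spaces.
\item $A:D(A)\subset X\to X$ is linear, and $L:D(A)\to\dX$ is linear and surjective.
\item $\binom AL:D(A)\to X\times\dX$ is closed. We write $[D(A)_L]$ for $D(A)$ with its graph norm.
\item $A_0:=A|_{\ker L}$ is densely defined and $0\in\rho(A_0)$.
\end{enumerate}
\end{assum}

A \emph{feedback} is an operator $B\in\cL([D(A)_L],\dX)$. The operator $\tilde B\in\cL(\dX)$ in~\eqref{matrix} is arbitrary; it is a bounded perturbation and plays no role. These are the assumptions of \cite[\S\,3]{Mu06} without the auxiliary space $Y$. There one only asks that $\rho(A_0)\ne\emptyset$, but replacing $A$ by $A-\mu$ changes $\cA_B$ by a bounded operator.

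For $\lambda\in\rho(A_0)$ the Dirichlet operator $D_\lambda:=(L|_{\ker(\lambda-A)})^{-1}$ is bounded from $\dX$ to $[D(A)_L]$, see \cite[Lemma~3.2]{Mu06}. Its norm $\|D_\lambda\|$ is always taken in $\cL(\dX,X)$. We have $D(A)=D(A_0)\oplus D_0\dX$ and
\begin{equation}\label{dir}
D_\lambda=D_0-\lambda R(\lambda,A_0)D_0=-A_0R(\lambda,A_0)D_0 .
\end{equation}
Let $X_1$ be $D(A_0)$ with the norm $\|A_0f\|$, and put
$$\fB:=\cL(X_1,\dX),\qquad K_B:=A_0-D_0B,\quad D(K_B):=X_1\qquad(B\in\fB).$$
Every $B\in\fB$ is the restriction of a feedback. It can be written as $B=\Phi A_0$ with $\Phi\in\cL(X,\dX)$ and $\|\Phi\|=\|B\|$. If $K_B$ is closed, then its graph norm is equivalent to the norm of $X_1$ by the open mapping theorem.

The following is the reduction of~\cite{Mu06}, stated without prescribing the phase space.

\begin{lemma}\label{red}
The matrix $\cA_B$ is a generator if and only if $K_B$ is. If $F$ is the Kisy\'nski space of $K_B$, then that of $\cA_B$ is $\{(u,x)\in\cX:u-D_0x\in F\}$.
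\end{lemma}

\begin{proof}
Put $N:=\tilde B+BD_0\in\cL(\dX)$. The isomorphism $(u,x)\mapsto(u-D_0x,x)$ of $\cX$ transforms $\cA_B$ into
$$\begin{pmatrix}K_B&0\\0&0\end{pmatrix}+\begin{pmatrix}0&0\\ B&0\end{pmatrix}+\begin{pmatrix}0&-D_0N\\0&N\end{pmatrix}$$
with domain $X_1\times\dX$. The third matrix is bounded on $\cX$. The second is bounded on $X_1\times\dX$, hence on the domain of any generator that has this set as its domain. By Lemma~\ref{pert} both matrices can be added or removed without affecting generation or the Kisy\'nski space. The first matrix is a generator if and only if $K_B$ is, and its Kisy\'nski space is then $F\times\dX$.
\end{proof}

Accordingly we identify a feedback with its restriction to $X_1$, and $\|B\|$ denotes the norm in $\fB$. \emph{In the rest of this section $A_0$ is a generator.} Whenever this is so, we write $C(t)$, $S(t)$ and $V$ for its cosine operator function, sine operator function and Kisy\'nski space, and we put
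$$\cV:=\{(u,x)\in\cX:u-D_0x\in V\}.$$
In both cases of Proposition~\ref{old}, the Kisy\'nski space given there is of this form. We fix a common bound $m$ for $C(t)$, $|t|\le1$, on $X$, $V$ and $X_1$. The letter $c$ denotes positive constants, which may change from line to line and which do not depend on $B$.

The \emph{$A_0$-bound} $a(B)$ is the infimum of all $a\ge0$ for which there is $b$ with $\|Bf\|\le a\|A_0f\|+b\|f\|$ on $X_1$.

\begin{lemma}\label{bound}
For $B\in\fB$ we have $a(B)\le\operatorname{dist}_{\fB}(B,\cL(X,\dX))\le c\,a(B)$.
\end{lemma}

\begin{proof}
The first inequality is clear. For large $\lambda>0$ we have $\lambda BR(\lambda,A_0)\in\cL(X,\dX)$ and
$$\|B-\lambda BR(\lambda,A_0)\|_{\fB}=\|BR(\lambda,A_0)\|_{\cL(X,\dX)}\le a\|A_0R(\lambda,A_0)\|+b\|R(\lambda,A_0)\|.$$
Let $\lambda\to\infty$ and recall that $\lambda R(\lambda,A_0)$ stays bounded.
\end{proof}

For $B\in\fB$ and $f\in X_1$ put
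\begin{equation}\label{W}
W_B(t)f:=\int_0^tS(t-s)D_0BC(s)f\,ds=\int_0^tC(t-s)D_0BS(s)f\,ds .
\end{equation}
The two expressions agree by integration by parts. The operator $W_B(t)$ is bounded from $X_1$ to $V$, and by~\eqref{parts} it maps $D(A_0^2)$ into $X_1$.

\begin{defi}
For $\tau>0$, let $\kappa(\tau),\kappa_V(\tau)\in[0,\infty]$ be the best constants in
$$\|W_B(t)f\|_{X_1}\le\kappa(\tau)\|B\|\,\|f\|_{X_1},\qquad\|W_B(t)f\|_V\le\kappa_V(\tau)\|B\|\,\|f\|_V,$$
where $0\le t\le\tau$, $B\in\fB$ and $f\in D(A_0^2)$. Further, let $\delta(\tau):=\sup_{0\le t\le\tau}\|(C(t)-I)D_0\|$.
\end{defi}

Writing $B=\Phi A_0$ and $g=A_0f$, we see that $\kappa$ is the constant in~\eqref{kappaintro}.

\begin{lemma}\label{ident}
Let $B=\Phi A_0\in\fB$ and $\tau>0$.
\begin{enumerate}
\item For $g\in X_1$,
\begin{equation}\label{comm}
W_B(t)g=A_0W_B(t)A_0^{-1}g+D_0\Phi C(t)g-C(t)D_0\Phi g .
\end{equation}
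Hence $\kappa(\tau)<\infty$ if and only if $\|W_B(t)g\|\le c\|B\|\,\|g\|$ for all $B\in\fB$, $g\in X_1$ and $t\in[0,\tau]$. In this case $(W_B(t))_{0\le t\le\tau}$ defines strongly continuous families of bounded operators on $X$ and on $X_1$.
\item For $f\in D(A_0^2)$,
\begin{equation}\label{diag}
\int_0^\tau(\tau-t)C(t)D_0BC(t)f\,dt=W_B(\tau)C(\tau)f-2\int_0^\tau W_B(t)A_0S(t)f\,dt .
\end{equation}
\item $\delta(\tau)\le c\,(\kappa(\tau)+\tau^2)$ for $\tau\le1$, with $c$ independent of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $f=A_0^{-1}g$ and $h(s)=D_0BC(s)f=D_0\Phi C(s)g$. Then $h\in C^2$, $h'(0)=0$ and $h''(s)=D_0BC(s)g$. By~\eqref{parts} and one more integration by parts,
$$A_0W_B(t)f=C(t)h(0)-h(t)+\int_0^tS(t-s)h''(s)\,ds .$$
This is~\eqref{comm}. The remaining assertions follow from~\eqref{comm} and density.

2) Write $W_B(t)C(t)f=\int_0^tC(s)D_0BS(t-s)C(t)f\,ds$. Differentiating, we get
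\begin{align*}
\frac{d}{dt}\big(W_B(t)C(t)f\big)-2W_B(t)A_0S(t)f
&=\int_0^tC(s)D_0B\big[C(t-s)C(t)-A_0S(t-s)S(t)\big]f\,ds\\
&=\int_0^tC(s)D_0BC(s)f\,ds .
\end{align*}
Now integrate over $[0,\tau]$.

3) Fix $f_0\in D(A_0^2)$ and $\phi\in X_1'$ with $\phi(f_0)=1$. The function $\eta(s):=\phi(C(s)f_0)$ is of class $C^2$ and $\eta'(0)=0$. For $B=\phi(\cdot)x$ with $\|x\|\le1$, formula~\eqref{parts} gives
$$(C(t)-I)D_0x=A_0W_B(t)f_0-\int_0^t\eta'(s)(C(t-s)-I)D_0x\,ds ,$$
and the claim follows.
\end{proof}

All our sufficiency results rest on the following similarity.

\begin{lemma}\label{simil}
There is $\varepsilon_0>0$ with the following property. Let $\tau\in(0,1]$ and $r>0$ satisfy
\begin{equation}\label{small}
(\kappa(\tau)+\delta(\tau))\,r(1+r)\le\varepsilon_0 .
\end{equation}
Then for every $B\in\fB$ with $\|B\|\le r$ there are an isomorphism $U$ of $X$, which restricts to an isomorphism of $X_1$, and an operator $Q\in\cL(V,X)$ such that
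$$K_B=U(A_0+Q)U^{-1}.$$
The norm of $Q$ and the norms of $U^{\pm1}$ on $X$ and $X_1$ are bounded uniformly for $\|B\|\le r$. In particular, $K_B$ is a generator with Kisy\'nski space $UV$. If also $\kappa_V(\tau)r\le\varepsilon_0$, then $UV=V$.
\end{lemma}

\begin{proof}
Let $\theta:=\kappa(\tau)+\delta(\tau)$ and $\chi(t):=4(\tau-t)/\tau^2$, so that $\int_0^\tau\chi=2$. For $B'\in\fB$ define
$$\Gamma(B'):=\int_0^\tau\chi(t)W_{B'}(t)C(t)\,dt .$$
By Lemma~\ref{ident}.(1) this operator is bounded on $X$ and on $X_1$. It depends linearly on $B'$, and $\|\Gamma(B')\|_{\cL(X_1)}\le2m\theta\|B'\|$.

\emph{Step 1: the choice of $U$.} Take $\varepsilon_0\le1/(8m)$. Then $B'\mapsto B\Gamma(B')$ has norm at most $1/4$ on $\fB$. Hence the equation
$$B'=B-B\Gamma(B')$$
has a solution $B'=\Phi'A_0$ with $\|B'\|\le\frac43r$. Put $\Gamma:=\Gamma(B')$ and $U:=I-\Gamma$. Then
\begin{equation}\label{BU}
BU=B',
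\end{equation}
and $U$ is an isomorphism of $X_1$ because $\|\Gamma\|_{\cL(X_1)}\le1/3$.

\emph{Step 2: invertibility on $X$.} By~\eqref{comm},
\begin{equation}\label{Gam}
\Gamma=A_0\Gamma A_0^{-1}+\int_0^\tau\chi(t)\big[D_0\Phi'C(t)-C(t)D_0\Phi'\big]C(t)\,dt\qquad\text{on }X .
\end{equation}
Thus $\Gamma=\Gamma_1+D_0\Psi$, where
$$\Gamma_1:=A_0\Gamma A_0^{-1}-\int_0^\tau\chi(t)(C(t)-I)D_0\Phi'C(t)\,dt,\qquad
\Psi:=\int_0^\tau\chi(t)\Phi'C(t)(C(t)-I)\,dt .$$
With constants depending only on $m$, we have $\|\Gamma_1\|\le c\theta r$, $\|\Psi\|\le cr$ and $\|\Psi D_0\|\le c\theta r$. Since $(D_0\Psi)^2=D_0(\Psi D_0)\Psi$, it follows that
$$\|\Gamma^2\|_{\cL(X)}\le c(\theta^2r^2+\theta r^2)\le c(\varepsilon_0^2+\varepsilon_0),$$
where $c$ depends only on $m$ and $\|D_0\|$. For small $\varepsilon_0$ this is at most $1/2$. Then $U$ has the inverse $(I+\Gamma)(I-\Gamma^2)^{-1}$ on $X$.

\emph{Step 3: the intertwining relation.} Let $f\in D(A_0^2)$ and apply~\eqref{Gam} to $A_0f$. We get
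$$\Gamma A_0f-A_0\Gamma f=\int_0^\tau\chi(t)\big[D_0B'C(t)^2f-C(t)D_0B'C(t)f\big]\,dt .$$
We have $C(t)^2=\frac12(I+C(2t))$ and $\int_0^\tau(\tau-t)C(2t)\,dt=\frac14A_0^{-1}(C(2\tau)-I)$. Together with~\eqref{diag}, this shows that
\begin{equation}\label{inter}
\Gamma A_0f-A_0\Gamma f=D_0B'f+Pf,
\end{equation}
where
$$P:=\frac1{2\tau^2}D_0\Phi'(C(2\tau)-I)-\frac4{\tau^2}W_{B'}(\tau)C(\tau)+\frac8{\tau^2}\int_0^\tau W_{B'}(t)A_0S(t)\,dt .$$
The operators $W_{B'}(t)$ are bounded on $X$, and $A_0S(t)$ is bounded from $V$ to $X$. Hence $P\in\cL(V,X)$, with a bound that is uniform for $\|B\|\le r$. By density, \eqref{inter} holds for all $f\in X_1$. Using~\eqref{BU} we conclude that, on $X_1$,
$$K_BU=UA_0+D_0B'+P-D_0BU=U(A_0+U^{-1}P).$$
Take $Q:=U^{-1}P$ and apply Lemma~\ref{pert}.

Finally, if $\kappa_V(\tau)r\le\varepsilon_0$, then $\|\Gamma\|_{\cL(V)}\le2m\kappa_V(\tau)\|B'\|\le1/3$, because $D(A_0^2)$ is dense in $V$. Hence $UV=V$.
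\end{proof}

The next two lemmas serve for the converse implications. They use the variation of constants formula: if $K_B$ and $K_{B'}$ are generators and $f\in X_1$, then
\begin{equation}\label{duh}
C(t,K_B)f-C(t,K_{B'})f=\int_0^tS(t-s,K_B)D_0(B'-B)C(s,K_{B'})f\,ds .
\end{equation}

\begin{lemma}\label{baire}
Let $\fS$ be a linear subspace of $\cL(X,\dX)$ and $\overline\fS$ its closure in $\fB$. Assume that $K_B$ is a generator for all $B\in\overline\fS$. Then there are $r,M,\omega>0$ such that
$$\|C(t,K_B)\|_{\cL(X)}\le Me^{\omega|t|}\qquad\text{for all }t\in\mathbb R\text{ and all }B\in\overline\fS\text{ with }\|B\|\le r .$$
If all $K_B$, $B\in\overline\fS$, have Kisy\'nski space $V$, then such a bound also holds in $\cL(V)$.
\end{lemma}

\begin{proof}
The sets $\mathfrak F_n:=\{B\in\overline\fS:\|C(t,K_B)\|\le ne^{n|t|}\text{ for all }t\}$ cover $\overline\fS$. They are closed: if $B_j\in\mathfrak F_n$ and $B_j\to B'$, then $C(t,K_{B_j})f\to C(t,K_{B'})f$ for $f\in X_1$ by~\eqref{duh}. By Baire's theorem some $\mathfrak F_n$ contains a closed ball of radius $r>0$. We may take its centre $B_*$ in the dense subspace $\fS$.

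For $B\in\overline\fS$ with $\|B\|\le r$, the operator $K_B=K_{B_*+B}+D_0B_*$ differs from $K_{B_*+B}$ by a fixed operator that is bounded on $X$. By~\eqref{duh} and Gronwall's inequality,
$$\|C(t,K_B)\|\le n\exp\big((n+\|D_0B_*\|_{\cL(X)})|t|\big).$$
For the last assertion, apply the same argument to the groups $e^{t\mathbf K_B}$ on $V\times X$, using the variation of constants formula for groups. Their upper left entries are the operators $C(t,K_B)$ on $V$.
\end{proof}

\begin{lemma}\label{cauchy}
Let $B\in\fB$ and let $K_{zB}$ be a generator for all complex $z$ with $|z|<1$. Assume that $\sup_{0\le t\le\tau}\|C(t,K_{zB})\|_{\cL(X)}$ is locally bounded in $z$. Let $E$ be one of the spaces $X$, $V$, $X_1$, and assume that $\|C(t,K_{zB})\|_{\cL(E)}\le M$ for $|z|<1$ and $0\le t\le\tau$. Then $\|W_B(t)f\|_E\le M\|f\|_E$ for $f\in X_1$ and $0\le t\le\tau$.
\end{lemma}

\begin{proof}
By~\eqref{duh}, for $f\in X_1$,
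$$\frac{C(t,K_{zB})f-C(t,K_{z_0B})f}{z-z_0}=-\int_0^tS(t-s,K_{zB})D_0BC(s,K_{z_0B})f\,ds .$$
By local boundedness and density, this first shows that $C(t,K_{zB})$, and hence $S(t,K_{zB})$, is strongly continuous in $z$ on $X$. It then shows that $z\mapsto C(t,K_{zB})f$ is holomorphic in $X$, with derivative $-W_B(t)f$ at $0$. This function is bounded in $E$, and $X'$ separates the points of $E$. It is therefore holomorphic in $E$ by \cite[Thm.~A.7]{ABHN}. The claim is Cauchy's estimate.
\end{proof}

\section{The case of a Banach state space}

\begin{theo}\label{main}
The following assertions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\cA_B$ generates a cosine operator function for every feedback $B$ with $a(B)=0$.
\item There is $a_0>0$ such that $\cA_B$ generates a cosine operator function for every feedback $B$ with $a(B)<a_0$.
\item $A_0$ generates a cosine operator function, and $\kappa(\tau)<\infty$ for some (equivalently, all) $\tau>0$.
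\end{enumerate}
The equivalence remains true if one requires in {\rm(a)} and {\rm(b)} that the phase space be $\cV\times\cX$, and in {\rm(c)} that also $\kappa_V(\tau)<\infty$.
\end{theo}

\begin{proof}
By Lemma~\ref{red} we may replace $\cA_B$ by $K_B$ and $\cV$ by $V$.

Let (c) hold for some $\tau$; we may assume $\tau\le1$. Choose $r>0$ satisfying~\eqref{small}. If $a(B)$ is small enough, then by Lemma~\ref{bound} we can write $B=B_1+B_2$ with $\|B_1\|\le r$ and $B_2\in\cL(X,\dX)$. By Lemma~\ref{simil} the operator $K_{B_1}$ is a generator, and so is its bounded perturbation $K_B$. If $\kappa_V(\tau)<\infty$, we also arrange that $\kappa_V(\tau)r\le\varepsilon_0$, and then the Kisy\'nski space is $V$. This proves~(b), which implies~(a).

Let (a) hold. Taking $B=0$ we see that $A_0$ is a generator. By Lemma~\ref{bound} we can apply Lemma~\ref{baire} with $\fS=\cL(X,\dX)$. Fix any $\tau>0$. Lemma~\ref{cauchy} and the linearity of $W_B$ in $B$ give
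\begin{equation}\label{nec}
\|W_B(t)f\|_E\le c\|B\|_{\fB}\|f\|_E,\qquad0\le t\le\tau,\quad f\in X_1,
\end{equation}
for $E=X$ and all $B\in\cL(X,\dX)$. If the Kisy\'nski spaces all equal $V$, then \eqref{nec} also holds for $E=V$.

For arbitrary $B\in\fB$, apply~\eqref{nec} to $\lambda BR(\lambda,A_0)$, whose norm in $\fB$ is at most $c\|B\|$ for large $\lambda>0$. As $\lambda\to\infty$,
$$W_{\lambda BR(\lambda,A_0)}(t)f=W_B(t)\lambda R(\lambda,A_0)f\to W_B(t)f\quad\text{in }V .$$
Hence \eqref{nec} holds for all $B\in\fB$. By Lemma~\ref{ident}.(1) this gives (c) for every $\tau$.
\end{proof}

\begin{cor}\label{refl}
Let $X$ be reflexive and $\dim\dX<\infty$. Then $\cA_B$ generates a cosine operator function for every feedback $B$ if and only if $A_0$ generates one and $\kappa(1)<\infty$.
\end{cor}

\begin{proof}
The space $X_1$ is reflexive and imbeds injectively in $X$, so $X'$ is dense in $X_1'$. Thus $\cL(X,\dX)$ is dense in $\fB$, and $a(B)=0$ for all $B$.
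\end{proof}

We now allow arbitrary feedbacks on arbitrary spaces. A bounded perturbation changes the exponent in an estimate $Me^{\omega|t|}$, but not the constant $M$. The next theorem says exactly when feedbacks behave in the same way.

\begin{theo}\label{main2}
The following assertions are equivalent.
\begin{enumerate}[\rm(a)]
\item $A_0$ generates a cosine operator function and $\kappa(0+)=0$.
\item $\cA_B$ generates a cosine operator function for every feedback $B$, and there is $M$ with the following property: for every $r>0$ there is $\tau>0$ such that
$$\|C(t,K_B)\|_{\cL(X_1)}\le M\qquad\text{whenever }|t|\le\tau\text{ and }\|B\|\le r .$$
\end{enumerate}
If in addition $\kappa_V(0+)=0$, then the phase space of $\cA_B$ is $\cV\times\cX$ for every $B$.
\end{theo}

\begin{proof}
Let (a) hold and fix $r>0$. By Lemma~\ref{ident}.(3), condition~\eqref{small} holds for some $\tau=\tau_0\le1$. Lemmas~\ref{simil} and~\ref{red} give generation for $\|B\|\le r$. They also give the assertion on the phase space, after decreasing $\tau_0$.

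To prove the estimate, let $U$, $Q$ and $B'=\Phi'A_0=BU$ be as in the proof of Lemma~\ref{simil}. For $f\in X_1$ put $g:=U^{-1}f$, $w(s):=C(s,A_0+Q)g$ and $h:=Qw$. The group associated with $A_0+Q$ is a bounded perturbation of the group associated with $A_0$. Hence $w\in C^1([0,1],V)$ and $\|h\|_{C^1([0,1],X)}\le c_r\|f\|_{X_1}$, where $c_r$ is independent of $B$ and $f$. Since $w(s)=C(s)g+\int_0^sS(s-\sigma)h(\sigma)\,d\sigma$, formula~\eqref{parts} yields
$$A_0w(s)=C(s)A_0g+(C(s)-I)h(0)+\int_0^s(C(s-\sigma)-I)h'(\sigma)\,d\sigma .$$
Moreover, $BC(s,K_B)f=B'w(s)$, so that by~\eqref{duh}
$$C(t,K_B)f-C(t)f=-\int_0^tS(t-s)D_0\Phi'A_0w(s)\,ds .$$
For $v\in X$ and $t\le\tau_0$, the vectors
$$\int_0^tS(t-s)D_0\Phi'C(s)v\,ds\qquad\text{and}\qquad\int_0^tS(t-s)D_0\Phi'v\,ds$$
have $X_1$-norm at most $\kappa(t)\|B'\|\,\|v\|$ and $\delta(t)\|B'\|\,\|v\|$, respectively. Inserting the formula for $A_0w$ and using Fubini's theorem, we obtain
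$$\|C(t,K_B)-C(t)\|_{\cL(X_1)}\le c_r(\kappa(t)+\delta(t)),\qquad0<t\le\tau_0 .$$
Thus (b) holds with $M=m+1$.

Conversely, let (b) hold. Then $A_0$ is a generator. Fix $r$, the corresponding $\tau$, and $B$ with $\|B\|\le r$. Let $|z_0|<1$ and $\lambda\in\rho(K_{z_0B})$. For $z$ near $z_0$ the operators $\lambda-K_{zB}:X_1\to X$ are isomorphisms with uniformly bounded inverses, and they commute with $C(t,K_{zB})$. Hence $C(t,K_{zB})$ is bounded on $X$, uniformly for $0\le t\le\tau$ and locally uniformly in $z$. Lemma~\ref{cauchy} with $E=X_1$ now gives $\kappa(\tau)\le M/r$. Since $r$ is arbitrary, $\kappa(0+)=0$.
\end{proof}

\begin{rems}\label{rems}
1. Our arguments about $K_B$ use only that $A_0$ is an invertible generator and that $D_0\in\cL(\dX,X)$. If some $K_B$ is a generator, they can therefore be applied to the pair $(K_B-\mu,D_0)$ with $\mu\in\rho(K_B)$. Since $A_0=K_B+D_0B$, this allows one to pass from a single $\cA_B$ back to $A_0$.

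2. If $D_0$ maps into $V$, then the two expressions in~\eqref{W} show that $\kappa(\tau)=O(\tau)$ and $\kappa_V(\tau)=O(\tau)$. Hence Theorem~\ref{main2}, together with the preceding remark, contains both implications of Proposition~\ref{old}.(1).

3. If~\eqref{adm} holds with $\gamma(0+)=0$, then $\kappa(0+)=0$. For example, let $A$ be the second derivative on $L^p(0,1)$, $1\le p<\infty$, and $Lu=(u(0),u(1))$. D'Alembert's formula gives~\eqref{adm} with $\gamma(t)=O(t^{1/p})$. Thus every $B\in\cL(W^{2,p}(0,1),\mathbb C^2)$ is allowed.
\end{rems}

\section{The case of a Hilbert state space}

In this section $X$ is a Hilbert space, while $\dX$ is still an arbitrary Banach space. The operator $A_0$ need not be self-adjoint.

\begin{theo}\label{hilbert}
The following assertions are equivalent.
\begin{enumerate}[\rm(a)]
\item $\cA_B$ generates a cosine operator function for every feedback $B$.
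\item $\cA_B$ generates a cosine operator function for every feedback $B$ of rank at most one.
\item $A_0$ generates a cosine operator function, and for some (equivalently, all) $\omega>\omega_0(A_0)$
$$\sup_{\re\lambda=\omega}\|D_{\lambda^2}\|<\infty .$$
\end{enumerate}
In this case the phase space of every $\cA_B$ is $\cV\times\cX$. Moreover, $\kappa(\tau)+\kappa_V(\tau)=O(\tau^{1/2})$ as $\tau\to0$, and $\|D_{\lambda^2}\|\le c(\re\lambda)^{-1/2}$ for large $\re\lambda$.
\end{theo}

\begin{proof}
Clearly (a) implies (b). Let (b) hold, so that $A_0$ is a generator, and fix $x\in\dX\setminus\{0\}$. The closure of $\fS:=\{\phi(\cdot)x:\phi\in X'\}$ in $\fB$ is $\{\phi(\cdot)x:\phi\in X_1'\}$. By Lemma~\ref{baire} there are $r,\omega_x>0$ such that $\lambda^2\in\rho(K_B)$ whenever $\re\lambda>\omega_x$, $B\in\overline\fS$ and $\|B\|\le r$.

For such $\lambda$ put $v:=R(\lambda^2,A_0)D_0x$. If $\|v\|_{X_1}\ge\|x\|/r$, then there is $B=\phi(\cdot)x$ with $\|B\|\le r$ and $\phi(v)=-1$. Then $(\lambda^2-K_B)v=0$, a contradiction. By~\eqref{dir} we conclude that $\|D_{\lambda^2}x\|\le\|x\|/r$ for $\re\lambda>\omega_x$.

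Now let $\re\lambda=\omega>\omega_0(A_0)$ and $\nu:=\lambda+\omega_x$. The resolvent identity gives
$$D_{\lambda^2}x=\big(I+(\nu^2-\lambda^2)R(\lambda^2,A_0)\big)D_{\nu^2}x .$$
The right-hand side is bounded on the line $\re\lambda=\omega$, because $\lambda R(\lambda^2,A_0)$ is. The uniform boundedness principle yields (c) for every $\omega>\omega_0(A_0)$.

Let (c) hold for some $\omega$. We claim that
\begin{equation}\label{L2}
\Big\|\int_0^tS(t-s)D_0\Phi y(s)\,ds\Big\|_{X_1}+\Big\|\int_0^tC(t-s)D_0\Phi y(s)\,ds\Big\|_V\le c\|y\|_{L^2(0,t;X)}
\end{equation}
for $0<t\le1$, $\Phi\in\cL(X,\dX)$ with $\|\Phi\|\le1$, and $y\in L^2(0,t;X)$. By density we may assume that $y\in C_c^\infty((0,t),X)$, and we extend $y$ by zero. Put
$$w(\sigma):=A_0\int_0^\sigma S(\sigma-s)D_0\Phi y(s)\,ds\quad(\sigma\ge0),\qquad
\zeta(\sigma):=A_0\int_0^tS(\sigma-s)D_0\Phi y(s)\,ds\quad(\sigma\in\mathbb R).$$
By~\eqref{parts} the function $e^{-\omega\sigma}w(\sigma)$ decays exponentially. By~\eqref{dir} the Laplace transform of $w$ is $-D_{\lambda^2}\Phi\hat y(\lambda)$. Since $\zeta=w$ on $[1,\infty)$, Plancherel's theorem in $X$ gives $\|\zeta\|_{L^2(1,12;X)}\le c\|y\|_{L^2}$.

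The function $\zeta$ satisfies $\zeta(\sigma+h)+\zeta(\sigma-h)=2C(h)\zeta(\sigma)$. As $2C(h)^2=I+C(2h)$, it follows that
$$\zeta(\sigma)=\int_0^1C(h)\big[\zeta(\sigma+h)+\zeta(\sigma-h)\big]\,dh-\frac12\int_0^1\big[\zeta(\sigma+2h)+\zeta(\sigma-2h)\big]\,dh .$$
Hence $\|\zeta(\sigma)\|\le c\|y\|_{L^2}$ for $\sigma\in[3,10]$. The identity $\zeta(\sigma)=2C(4)\zeta(\sigma+4)-\zeta(\sigma+8)$ gives the same bound for $\sigma\in[-1,2]$. The first term in~\eqref{L2} equals $\|\zeta(t)\|$. The second is controlled by Lemma~\ref{kis}, because
$$A_0S(h)\int_0^tC(t-s)D_0\Phi y(s)\,ds=\tfrac12\big(\zeta(t+h)-\zeta(t-h)\big),\qquad0\le h\le1 .$$
This proves~\eqref{L2}.

Taking $y=C(\cdot)A_0f$ and $y=A_0S(\cdot)f$, and using~\eqref{W}, we obtain $\kappa(\tau)+\kappa_V(\tau)\le c\tau^{1/2}$ for $\tau\le1$. Theorem~\ref{main2} now gives (a) and identifies the phase space.

Finally, for $x\in\dX$ put $p:=\int_0^1e^{-\lambda s}S(s)D_0x\,ds$ and $q:=\int_0^1e^{-\lambda s}C(s)D_0x\,ds$. Estimate~\eqref{L2}, with $\Phi$ of rank one, gives $\|p\|_{X_1}+\|q\|_V\le c(\re\lambda)^{-1/2}\|x\|$. For large $\re\lambda$,
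$$R(\lambda^2,A_0)D_0x=\int_0^\infty e^{-\lambda s}S(s)D_0x\,ds=\sum_{k=0}^\infty e^{-\lambda k}\big(C(k)p+S(k)q\big).$$
The norms of $C(k)$ on $X_1$ and of $S(k):V\to X_1$ grow at most exponentially. The bound for $D_{\lambda^2}$ follows from~\eqref{dir}.
\end{proof}

We deduce an equivalence for each single feedback, as in Proposition~\ref{old}.(1). By Theorem~\ref{hilbert}, its hypothesis is necessary whenever $A_0$ is a generator.

\begin{cor}\label{single}
Assume that $\lambda^2\in\rho(A_0)$ for large $\re\lambda$, and that $\sup_{\re\lambda\ge\omega}\|D_{\lambda^2}\|\to0$ as $\omega\to\infty$. Then, for each feedback $B$, the matrix $\cA_B$ generates a cosine operator function if and only if $A_0$ does. In this case its phase space is $\cV\times\cX$.
\end{cor}

\begin{proof}
If $A_0$ is a generator, apply Theorem~\ref{hilbert}. Let $\cA_B$, and hence $K_B$, be a generator. For large $\re\lambda$ we have $\|BR(\lambda^2,A_0)D_0\|\le1/2$ and
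$$R(\lambda^2,K_B)D_0=R(\lambda^2,A_0)D_0\big(I+BR(\lambda^2,A_0)D_0\big)^{-1}.$$
This is bounded in $\cL(\dX,X_1)$ on a right half-plane. The same is true with $K_B-\mu$, $\mu\in\rho(K_B)$, in place of $K_B$, because $\lambda^2+\mu=\nu^2$ with $\nu=\lambda+O(|\lambda|^{-1})$. The proof that (c) implies (a) used $D_{\lambda^2}$ only through~\eqref{dir}. As in Remark~\ref{rems}.1 it therefore applies to the pair $(K_B-\mu,D_0)$. It shows that $K_B-\mu+D_0B=A_0-\mu$ is a generator.
\end{proof}

\begin{cor}\label{selfadj}
Let $A_0=-\Lambda^2$, where $\Lambda$ is self-adjoint, positive and invertible. Let $E_k$ be the spectral projection of $\Lambda$ for $[k,k+1)$. Then $\cA_B$ generates a cosine operator function for every feedback $B$ if and only if
$$\sup_{k\ge0}\,(k+1)\|E_kD_0\|<\infty .$$
\end{cor}

\begin{proof}
Here $\omega_0(A_0)=0$ and $D_{\lambda^2}=\Lambda^2(\lambda^2+\Lambda^2)^{-1}D_0$. For $\lambda=1\pm i\xi$ with $\xi\ge0$, the spectral theorem shows that $\|D_{\lambda^2}x\|^2$ is comparable to
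$$\sum_{k\ge0}\frac{(k+1)^4}{(1+\xi+k)^2(1+|\xi-k|)^2}\,\|E_kD_0x\|^2 .$$
The stated condition makes this sum at most $c\|x\|^2$, uniformly in $\xi$. For the converse, take $\xi=k$ and keep only the $k$-th term.
\end{proof}

\section{Sharpness of the results}

In all examples of this section $\dX=\mathbb C$. Given an invertible generator $A_0$ on $X$ and a vector $d\in X\setminus D(A_0)$, we put
$$D(A):=D(A_0)\oplus\mathbb Cd,\qquad A(f+xd):=A_0f,\qquad L(f+xd):=x .$$
Then Assumptions~\ref{ass} hold and $D_0x=xd$.

The space $X$ will have a basis $(e_n)$, indexed by a set of positive integers, with $A_0e_n=-n^2e_n$. Writing $d=\sum d_ne_n$, we compute
\begin{equation}\label{wl}
w_l(t):=A_0\int_0^tS(t-s)d\,\cos(ls)\,ds=\sum_nn^2d_n\frac{\cos nt-\cos lt}{n^2-l^2}\,e_n,
\end{equation}
where the fraction means $-t\sin(lt)/(2l)$ for $n=l$. The $n$-th coefficient has modulus at most
\begin{equation}\label{coef}
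n|d_n|\min\{t,\,2/|n-l|\}.
\end{equation}
If the basis is $1$-unconditional, then $\Phi C(s)g=\sum_l\Phi(e_l)g_l\cos ls$ with $\sum_l|\Phi(e_l)g_l|\le\|\Phi\|\,\|g\|$. Each $\cos ls$ occurs with $\|\Phi\|\,\|g\|=1$. Hence in this case
\begin{equation}\label{kdiag}
\kappa(\tau)=\sup_l\sup_{0\le t\le\tau}\|w_l(t)\| .
\end{equation}

We first show that admissibility is not necessary, even on uniformly convex spaces.

\begin{prop}\label{ex1}
Let $X=\ell^p$, $1<p<2$, and $d_n=1/n$. Then $\kappa(0+)=0$, so every $\cA_B$ is a generator. However, there is no $t>0$ for which~\eqref{adm} holds with a finite constant.
\end{prop}

\begin{proof}
By~\eqref{coef} and~\eqref{kdiag} we have $\kappa(\tau)\le c\tau^{1-1/p}$ for $\tau\le1$, and Theorem~\ref{main2} applies.

The left-hand side of~\eqref{adm} is the $\ell^p$-norm of the sequence $\int_0^t\sin(ns)y(t-s)\,ds$. If \eqref{adm} held, then every odd continuous function on the circle with support close to $0$ would have Fourier coefficients in $\ell^p$. Having Fourier coefficients in $\ell^p$ is preserved by translations and by multiplication with smooth functions. By a partition of unity, every continuous function would have this property. This contradicts Carleman's classical example, see~\cite{Ka04}.
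\end{proof}

Next we show that the smallness in Theorem~\ref{main} and the uniformity in Theorem~\ref{main2} cannot be dropped.

\begin{prop}\label{ex2}
For $k\ge1$ let $I_k:=\{4^k+1,\dots,4^k+2^k\}$, and let $d_n:=1/(kn)$ for $n\in I_k$. Let $X$ be the $\ell^q$-sum of the spaces $\ell^1(I_k)$, where $q\in\{1,2\}$. Then $0<\kappa(0+)\le\kappa(1)<\infty$. For $q=2$ every $\cA_B$ is a generator. For $q=1$ some $\cA_B$ is not.
\end{prop}

\begin{proof}
For $j\ne k$, the distance between $I_j$ and $I_k\cup\{4^k\}$ is at least $\frac124^{\max\{j,k\}}$. Hence
\begin{equation}\label{off}
\sum_{j\ne k}\sum_{n\in I_j}\frac1{|n-l|}\le c\,2^{-k},\qquad l\in I_k\cup\{4^k\}.
\end{equation}
Moreover, $\frac1k\sum_{n\in I_k}\min\{1,2/|n-l|\}\le c$. By~\eqref{coef} and~\eqref{kdiag} we get $\kappa(1)<\infty$.

Fix $t\in(0,1]$ and let $l=4^k+1$. Then
$$\|w_l(t)\|\ge\frac1{2k}\sum_{n\in I_k,\,n>l}\frac{|\cos nt-\cos lt|}{n-l},$$
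and
$$2|\cos nt-\cos lt|\ge(\cos nt-\cos lt)^2\ge\tfrac12+\tfrac12\cos2nt-2\cos lt\cos nt .$$
By Abel summation, the oscillating terms contribute to the sum an amount that is bounded independently of $k$. Letting $k\to\infty$ we get $\kappa(t)\ge\frac18\log2$.

For $q=2$ the space $X$ is reflexive, and Corollary~\ref{refl} applies.

Let $q=1$. Put $\lambda_k:=k+i4^k$ and $v_k:=D_{\lambda_k^2}1$. The $n$-th coordinate of $v_k$ has modulus
$$\frac{n^2d_n}{|n-4^k+ik|\,|n+4^k-ik|}.$$
By~\eqref{off}, the part of $v_k$ outside $I_k$ has norm $O(2^{-k})$. The part in $I_k$ has norm at least $\frac1{3k}\sum_{j=1}^{2^k}\frac1{j+k}$, which tends to $\frac13\log2$. Hence there is $k_0$ such that
$$\Big\|\sum_{k\ge k_0}\alpha_kv_k\Big\|\ge c\sum_{k\ge k_0}|\alpha_k|$$
for all finitely supported sequences $(\alpha_k)$. By the Hahn--Banach theorem there is $\Phi\in X'$ with $\Phi v_k=1$ for all $k\ge k_0$. For $B:=\Phi A_0$ we obtain
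$$(\lambda_k^2-K_B)A_0^{-1}v_k=-d+(\Phi v_k)d=0 .$$
Since $\re\lambda_k\to\infty$, the operator $K_B$ is not a generator.
\end{proof}

Finally, Theorem~\ref{hilbert} and Corollary~\ref{single} do not extend to all $L^p$-spaces.

\begin{prop}\label{ex3}
Let $4<p<\infty$, and let $A_0$ be the second derivative with Dirichlet boundary conditions on $X=L^p(0,\pi)$. There is $d\in X\setminus D(A_0)$ such that $\|D_{\lambda^2}\|\le c(\re\lambda)^{-1/p}$ for $\re\lambda\ge1$, but some $\cA_B$ is not a generator.
\end{prop}

\begin{proof}
Let $e_n(\xi)=\sin n\xi$, and let $\epsilon_n=\pm1$ be the Rudin--Shapiro signs. Then $g_N:=\sum_{n\le N}\epsilon_ne_n$ satisfies $\|g_N\|_\infty\le cN^{1/2}$ when $N$ is a power of $2$, see~\cite{Ka04}. Put $d_n:=\epsilon_n/n$. By the Hausdorff--Young inequality, $d\in X$ and
$$\|D_{\lambda^2}\|\le c\,\Big\|\Big(\frac n{\lambda^2+n^2}\Big)_n\Big\|_{\ell^{p'}}\le c(\re\lambda)^{-1/p},\qquad\re\lambda\ge1 .$$

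Let $\Phi_Ng$ be the sum of the first $N$ sine coefficients of $g$. Then $\|\Phi_N\|\le c\|\sum_{n\le N}e_n\|_{L^{p'}}\le cN^{1/p}$. For $\Phi=\Phi_N$ and $g=g_N$, the vector on the left of~\eqref{kappaintro} is $z_N(t):=\sum_{l\le N}\epsilon_lw_l(t)$. In~\eqref{wl} only the term $n=l$ fails to be $2\pi$-periodic in $t$. Therefore
$$z_N(5\pi/2)-z_N(\pi/2)=-\pi\sum_{l\le N}\sin(l\pi/2)\sin l\xi=-\pi\sum_{l\le N,\ l\text{ odd}}\cos\big(l(\xi-\pi/2)\big).$$
This function has modulus at least $cN$ for $|\xi-\pi/2|\le1/N$, so its norm is at least $cN^{1-1/p}$. Thus $\kappa(5\pi/2)\ge cN^{1/2-2/p}$, which is unbounded in $N$. The claim follows from Theorem~\ref{main}.
\end{proof}

\section{Applications}

We first consider a wave equation whose boundary variable is the normal derivative, as in \cite[Prop.~7.5]{Mu06}. Let $\Omega\subset\mathbb R^2$ be the unit disc and $0\le s\le3/2$. Put
\begin{gather*}
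X:=L^2(\Omega),\qquad\dX:=H^{-s}(\partial\Omega),\qquad A:=\Delta-1,\qquad L:=\partial_\nu,\\
D(A):=\{u\in L^2(\Omega):\Delta u\in L^2(\Omega),\ \partial_\nu u\in H^{-s}(\partial\Omega)\}.
\end{gather*}
It is classical that $(\Delta-1,\partial_\nu)$ is an isomorphism from $\{u\in L^2(\Omega):\Delta u\in L^2(\Omega)\}$ onto $L^2(\Omega)\times H^{-3/2}(\partial\Omega)$, see \cite[Ch.~2]{LM72}. Hence Assumptions~\ref{ass} hold. The operator $A_0+1$ is the Neumann Laplacian, and $V=H^1(\Omega)$. The inclusion $D(A)\subset V$ required by Proposition~\ref{old}.(1) holds only for $s\le1/2$.

\begin{prop}\label{disc}
In this setting, $\cA_B$ generates a cosine operator function for every feedback $B$ if and only if $s\le2/3$.
\end{prop}

\begin{proof}
We apply Corollary~\ref{selfadj}. Apart from the constant function, an orthonormal basis of eigenfunctions of $\Lambda$ consists of multiples $e$ of $J_{|n|}(jr)e^{in\vartheta}$, where $n\in\mathbb Z$ and $j$ is a positive zero of $J_{|n|}'$. The corresponding eigenvalue is $(1+j^2)^{1/2}$. We use standard facts on Bessel functions from \cite[\S\S\,9.5, 11.4]{AS64}.

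Green's formula gives $\langle D_0x,e\rangle=(1+j^2)^{-1}\langle x,e|_{\partial\Omega}\rangle$. Moreover,
$$\int_0^1J_{|n|}(jr)^2r\,dr=\tfrac12(1-n^2/j^2)J_{|n|}(j)^2 .$$
Denoting by $x_n$ the normalized Fourier coefficients of $x$, we obtain
$$|\langle D_0x,e\rangle|^2=\frac{2j^2}{(1+j^2)^2(j^2-n^2)}\,|x_n|^2 .$$
The positive zeros of $J_{|n|}'$ interlace with those of $J_{|n|}$, and the latter are more than $3$ apart. Hence, for each $n$, the range of $E_k$ contains a uniformly bounded number of these eigenfunctions. The condition of Corollary~\ref{selfadj} is therefore equivalent to
$$\sup_{n\ge1}\frac{n^{2s}}{j_n^2-n^2}<\infty,$$
where $j_n$ is the first positive zero of $J_n'$. Since $(j_n-n)/n^{1/3}$ has a positive finite limit, $j_n^2-n^2$ is comparable to $n^{4/3}$. The claim follows.
\end{proof}

The exponent $2/3$ also appears in Tataru's theorem on boundary traces of solutions of the Neumann wave equation~\cite{Ta98}.

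Our second application is a hinged beam whose displacement at one end obeys a dynamical law. Put
\begin{gather*}
X:=L^2(0,\pi),\qquad\dX:=\mathbb C,\qquad Au:=-u'''',\qquad Lu:=u(0),\\
D(A):=\{u\in H^4(0,\pi):u(\pi)=u''(0)=u''(\pi)=0\}.
\end{gather*}
This is the setting of Proposition~\ref{old}.(2), with $Y=\{u\in H^2(0,\pi):u(\pi)=0\}$. The operator $A_0$ is self-adjoint and negative, and it is a generator with Kisy\'nski space $V=H^2(0,\pi)\cap H^1_0(0,\pi)$.

\begin{prop}\label{beam}
In this setting there is a bounded linear functional $B$ on $H^4(0,\pi)$ such that $\cA_B$ does not generate a cosine operator function. In particular, $A_0-D_0B$ cannot be replaced by $A_0$ in Proposition~\ref{old}.(2).
\end{prop}

\begin{proof}
We have $\Lambda\sin n\xi=n^2\sin n\xi$ and $(D_01)(\xi)=1-\xi/\pi$. Since $\int_0^\pi(1-\xi/\pi)\sin n\xi\,d\xi=1/n$, we obtain
$$(n^2+1)\|E_{n^2}D_0\|=\sqrt{2/\pi}\,(n^2+1)/n\to\infty .$$
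Apply Corollary~\ref{selfadj}, and extend the resulting feedback from $D(A)$ to $H^4(0,\pi)$.
\end{proof}

\end{document}
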